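\documentclass[11pt,reqno]{amsart}

\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\Ob{\overline{\Omega}}

\title[Single vortex solutions in convex domains]{Single vortex solutions of the steady Euler equations in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on any smooth planar domain whose boundary has positive curvature, a positive solution of the Dirichlet problem for $-\Delta v=f(v)$ with one critical point cannot acquire a second one when $v$ and $f$ are deformed, as long as its normal derivative does not vanish. No stability, symmetry or concavity is assumed. This extends the theorem of Cabr\'e and Chanillo on the uniqueness of the critical point from stable solutions to entire global branches, and applies for instance to all solutions of the mean field equation with mass below $8\pi$. The proof regards the solution as a steady ideal flow and uses the balance of momentum across a level set of the pressure. We further apply the result to Arnold's problem on area-preserving rearrangements, showing that every stream function with a single non-degenerate critical point is, up to rearrangement, a uniform limit of smooth steady ones with one critical point and uniformly bounded gradient.
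\end{abstract}

\maketitle

\section{Introduction}

In a bounded domain $\Omega\subset\R^2$, a steady ideal fluid is described by the equations
\begin{equation}\label{eq:Euler}
\begin{cases}
u\cdot\nabla u=-\nabla p,\\
\operatorname{div}u=0,
\end{cases}
\end{equation}
where the velocity $u$ is tangent to the boundary and $p$ is the pressure. The basic source of solutions is the Dirichlet problem
\begin{equation}\label{eq:semi}
\Delta\psi=F(\psi)\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega,
\end{equation}
since $u=\nabla^\perp\psi$ then solves \eqref{eq:Euler}. The streamlines are the level curves of $\psi$, and the stagnation points are its critical points. Throughout this paper, $\Omega$ is a bounded convex domain whose boundary is smooth and has positive curvature.

It is a long-standing question whether a one-signed solution of \eqref{eq:semi} in such a domain has exactly one critical point; see the survey \cite{Gr}. The answer is yes for the torsion function \cite{ML}, for the first eigenfunction \cite{BL}, and in domains with two orthogonal axes of symmetry \cite{GNN}. For special nonlinearities of power type, one can also find solutions with convex level sets by deformation \cite{CF,Lin,GMS}. This method has a limited range, because Hamel, Nadirashvili and Sire \cite{HNS} showed that level sets need not be convex. For general nonlinearities and without symmetry, the main result is that of Cabr\'e and Chanillo \cite{CC}: if $F\geq0$ and the linearized operator $-\Delta+F'(\psi)$ is non-negative, then the critical point is unique and non-degenerate (see also \cite{DGM,Na}). Convexity of the domain cannot be weakened to star-shapedness \cite{GG2}.

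Much less is known about unstable solutions. In the Gelfand problem $-\Delta v=\lambda e^v$, for example, the theorem of Cabr\'e and Chanillo covers the branch issuing from $(\lambda,v)=(0,0)$ only up to its first turning point. Solutions that are close to blowing up were treated by asymptotic methods in \cite{GG1}. To our knowledge, the solutions in between have not been treated on a general convex domain.\\

Our first result shows that stability plays no role: a second critical point can never be created. Let $\cS$ be the set of functions $\psi\in C^2(\Ob)$ that solve \eqref{eq:semi} for some $F\in C^1(\R)$, are negative in $\Omega$, and satisfy $\nabla\psi\neq0$ on $\partial\Omega$. The function $F$ may depend on $\psi$ and may change sign. By Hopf's lemma, the last condition is automatic if $F(0)\geq0$. Let $\cS_1\subset\cS$ be the set of those $\psi$ with exactly one critical point, which we call \emph{single vortex solutions}.

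\begin{theorem}\label{thm:main}
The set $\cS_1$ is open and closed in $\cS$ for the $C^2(\Ob)$-topology. Moreover, the critical point of any $\psi\in\cS_1$ is non-degenerate.
\end{theorem}

Hence, a connected set of solutions in $\cS$ that contains one single vortex solution consists entirely of them. In Section \ref{s:branches} we deduce that, for any positive $f\in C^1([0,\infty))$, all the non-trivial solutions on the global branch of $-\Delta v=\lambda f(v)$ have a unique critical point (Theorem \ref{thm:branch}). The same holds for every solution of the mean field equation with mass below $8\pi$ (Corollary \ref{cor:mf}), and for at least one positive solution of each problem in a general superlinear class (Theorem \ref{thm:super}). We do not settle the question for solutions that cannot be connected to a single vortex solution inside $\cS$.

The proof of Theorem \ref{thm:main} uses the pressure $p$ and the direction $\theta$ of the flow as coordinates. These two functions are conjugate with respect to the weight $|u|^2$. The resulting equation for $\theta$ is the basis of the rigidity theorems of Hamel and Nadirashvili \cite{HN} and of Gui, Xie and Xu \cite{GXX}, and the variation of $\theta$ along isobars is studied in \cite{GLXX}. The level curves of $\theta$ are the nodal lines of directional derivatives that appear in \cite{CC}. Our argument is the following. For a single vortex solution, the pair $(\theta,p)$ is injective. A newly formed stagnation point would thus absorb half of the directions available at its pressure level, and the rest of the isobar would only carry directions in the opposite half circle. The total force on the region of lower pressure could then not be zero.\\

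Since $F$ is free to vary in Theorem \ref{thm:main}, it can also be made to depend on the solution. This is useful in Arnold's problem \cite{Ar}, \cite[Chapter III]{AK} of finding extremals of the Dirichlet integral among the functions $\psi_0\circ g$, where $\psi_0$ is given and $g$ is an area-preserving diffeomorphism. These extremals are the steady stream functions in the orbit of $\psi_0$. A particular case is the search for isochronal flows, in which all particles have the same period \cite{DE}. Solutions have been constructed perturbatively, near a given steady flow \cite{CDG}. Our second result has no smallness assumption.

\begin{theorem}\label{thm:Arnold}
Let $\psi_0\in C^\infty(\Ob)$ vanish on $\partial\Omega$ and have a single critical point in $\Ob$, which is a non-degenerate interior minimum. There is a constant $C$ such that, for each $\varepsilon\in(0,1)$, there exist a smooth single vortex solution $\psi_\varepsilon$ and an area-preserving diffeomorphism $g_\varepsilon$ of $\Ob$ with
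$$\|\psi_\varepsilon-\psi_0\circ g_\varepsilon\|_{C^0}\leq C\sqrt{\varepsilon},\qquad \|\nabla\psi_\varepsilon\|_{C^0}\leq C.$$
\end{theorem}

This is a density statement. We do not prove that the orbit of $\psi_0$ itself contains a smooth steady stream function; see Remark \ref{rem:limit}.\\

In Section \ref{s:hodo} we introduce the hodograph map and prove that it is injective for single vortex solutions. Section \ref{s:limits} studies limits of such solutions and contains the proof of Theorem \ref{thm:main}. The consequences for semilinear equations are derived in Section \ref{s:branches}, and Theorem \ref{thm:Arnold} is proved in Section \ref{s:Arnold}.

\section{Steady flows and the hodograph map}\label{s:hodo}

We write $z=(x,y)$, $(a_1,a_2)^\perp=(-a_2,a_1)$ and $\nabla^\perp=(-\partial_y,\partial_x)$. The outward unit normal, the curvature and the length of $\partial\Omega$ are denoted by $n$, $\kappa$ and $L$, and $d\ell$ is the element of arc length.

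\subsection{Pressure and direction}
Given $\psi\in\cS$, set
$$H(s)=\int_0^sF,\qquad q=|\nabla\psi|,\qquad p=H(\psi)-\tfrac12q^2\in C^1(\Ob).$$
Where $q>0$, let $\nu=\nabla\psi/q=(\cos\theta,\sin\theta)$ and $\tau=\nu^\perp$. The angle $\theta$ is locally a $C^1$ function, and $d\nu=\tau\,d\theta$.

\begin{lemma}\label{lem:id}
The following properties hold:
\begin{enumerate}
\item where $q>0$, we have $q^2\nabla\theta=\nabla^\perp p$ and $dp\wedge d\theta=q^{-2}|\nabla p|^2\,dx\wedge dy$;
\item the $\R^2$-valued one-form $p\,dz+\nabla\psi\,d\psi$ is closed;
\item along $\partial\Omega$, we have $\nu=n$, $d\theta=\kappa\,d\ell$ and $\partial_np=\kappa q^2>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H'(\psi)=\Delta\psi$, differentiating $p$ gives
\begin{equation}\label{eq:gradp}
p_x=\psi_{yy}\psi_x-\psi_{xy}\psi_y,\qquad p_y=\psi_{xx}\psi_y-\psi_{xy}\psi_x.
\end{equation}
These equations are equivalent to (2). They also give (1), because $q^2\nabla\theta=\psi_x\nabla\psi_y-\psi_y\nabla\psi_x$. On the boundary $\nu=n$, since $\psi<0$ in $\Omega$, and the tangential component of the first identity in (1) reads $q^2\kappa=\partial_np$.
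\end{proof}

We will apply Stokes' theorem to forms $a\,db$ with $a$ and $b$ of class $C^1$, which is justified by approximation. We also need the following theorem of Hartman and Wintner.

\begin{lemma}[\cite{HW}]\label{lem:HW}
Let $w\in C^1\cap W^{2,2}_{\mathrm{loc}}$ satisfy $|\Delta w|\leq C|w|$ in $\Omega$, with $w\not\equiv0$ and $w(P)=0$. Then there is a non-zero homogeneous harmonic polynomial $Q$ of degree $k\geq1$ such that
$$w(P+z)=Q(z)+o(|z|^k),\qquad \nabla w(P+z)=\nabla Q(z)+o(|z|^{k-1}).$$
\end{lemma}

\subsection{The hodograph map}

\begin{defi}
The \emph{hodograph map} of $\psi\in\cS$ is
$$h=(\nu,p):\{q>0\}\longrightarrow S^1\times\R,$$
where the cylinder is oriented by $dp\wedge d\theta$.
\end{defi}

\begin{lemma}\label{lem:open}
Let $V\subset\Omega\cap\{q>0\}$ be a connected open set on which $h$ is not constant. Then $h|_V$ is open, has discrete fibers, and has positive local degree at each point. In particular, if continuous maps $h_j$ converge uniformly to $h$ on a disk $B\subset V$ centered at $z$, then $h_j(B)$ contains a fixed neighborhood of $h(z)$ for all large $j$.
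\end{lemma}

\begin{proof}
By Lemma \ref{lem:id}, the locally defined map $\zeta=p+i\theta$ satisfies
$$|D\zeta|^2=(q^2+q^{-2})\det D\zeta.$$
It is therefore locally quasiregular. By the Stoilow factorization \cite[Section 5.5]{AIM}, it is locally the composition of an orientation-preserving homeomorphism with a holomorphic function. As $V$ is connected and $h$ is not constant, none of these holomorphic functions is constant, which gives the first assertion. The second one follows from the stability of the degree under uniform convergence.
\end{proof}

For single vortex solutions, the convexity of $\Omega$ makes this description global.

\begin{lemma}\label{lem:inj}
Let $\psi\in\cS_1$, let $O$ be its critical point, and set $p_0=p(O)=H(\min\psi)$. Then:
\begin{enumerate}
\item $p>p_0$ on $\Ob\setminus\{O\}$;
\item for $s\in(\min\psi,0]$, we have $p<H(s)$ on $\{\psi\leq s\}$;
\item $h$ is a bijection from $\Ob\setminus\{O\}$ onto $\{(n(b),r)\mid b\in\partial\Omega,\ p_0<r\leq p(b)\}$.
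\end{enumerate}
\end{lemma}

\begin{proof}
The map $h$ is not constant, because $\nu=n$ on the boundary. By Lemma \ref{lem:open}, $p$ has no local extremum in $\Omega\setminus\{O\}$. Its minimum is not attained on $\partial\Omega$, where $\partial_np>0$. This proves (1). It also follows that the maximum of $p$ on $\{\psi\leq s\}$ is attained on $\{\psi=s\}$, where $p=H(s)-q^2/2<H(s)$. This proves (2).

For (3), consider the continuous map $\Lambda=(p-p_0)\nu:\Ob\to\R^2$, with $\Lambda(O)=0$. It vanishes only at $O$. Since $n:\partial\Omega\to S^1$ is a diffeomorphism, $\Lambda$ sends $\partial\Omega$ homeomorphically onto a positively oriented curve $\gamma$ that is star-shaped about the origin. A point $\xi\notin\gamma\cup\{0\}$ has finitely many preimages. Their local degrees are positive and add up to the winding number of $\gamma$ about $\xi$. So $\xi$ has one preimage if it lies inside $\gamma$, and none if it lies outside. Finally, no interior point is sent to $\gamma$, since $\Lambda$ is open on $\Omega\setminus\{O\}$.
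\end{proof}

\section{Limits of single vortex solutions}\label{s:limits}

In this section we fix a sequence $\psi_j\in\cS_1$ converging in $C^2(\Ob)$ to some $\psi\in\cS$. The objects associated with $\psi_j$ carry the index $j$. By \eqref{eq:gradp} and the boundary condition $p_j=-q_j^2/2$, we have $p_j\to p$ in $C^1(\Ob)$. Hence $h_j\to h$ uniformly on compact subsets of $\{q>0\}$.

\subsection{The outermost stagnation point}
Among the critical points of $\psi$, choose one, $P$, at which $\psi$ is largest. Set
$$c=\psi(P)<0,\qquad t=p(P)=H(c),\qquad U=\{z\in\Omega\mid \psi(z)>c\}.$$
There are no critical points in $U$, so the gradient flow of $\psi$ takes every point of $U$ into a collar of $\partial\Omega$. Thus $U$ is connected, and Lemma \ref{lem:open} applies to it.

\begin{lemma}\label{lem:level}
We have $p\leq t$ on $\{\psi\leq c\}$ and $H\geq t$ on $[c,0]$. Moreover, $F(c)>0$.
\end{lemma}

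\begin{proof}
Take $z,z'\in\Ob$ with $\psi(z)\leq c<\psi(z')$. For large $j$, Lemma \ref{lem:inj}(2) gives
$$p_j(z)\leq H_j(\psi_j(z'))=p_j(z')+\tfrac12q_j(z')^2,$$
so $p(z)\leq H(\psi(z'))$. Letting $\psi(z')$ decrease to $c$ gives the first inequality, and taking $z=P$ gives the second one. In particular, $F(c)=H'(c)\geq0$.

If $F(c)=0$, then Lemma \ref{lem:HW} applies to $\psi-c$, with $k\geq2$. The winding number of $\nabla\psi$ along a small circle around $P$ is then $1-k<0$, and the same holds for $\nabla\psi_j$ when $j$ is large. This is impossible, since the only zero of $\nabla\psi_j$ has index one.
\end{proof}

The next lemma says that half of all directions concentrate at $P$.

\begin{lemma}\label{lem:half}
After passing to a subsequence, there is a unit vector $e$ with the following property. For each $\xi\in S^1$ with $\xi\cdot e>0$, there are points $z_j\to P$ such that $\nu_j(z_j)=\xi$ for all large $j$.
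\end{lemma}

\begin{proof}
Since $\Delta\psi(P)=F(c)>0$, the Hessian of $\psi$ at $P$ has a unit eigenvector $a$ with positive eigenvalue. Then $\nu(P\pm ra)\to\pm a$ as $r\downarrow0$. If $r_j\downarrow0$ slowly enough, we also have $\nu_j(P\pm r_ja)\to\pm a$. Join these two points by a path that avoids $O_j$ and stays within distance $2r_j$ of $P$. Its image under $\nu_j$ is connected, so it contains one of the two arcs with endpoints $\nu_j(P\pm r_ja)$. Along a subsequence, these arcs converge to the half circle $\{\xi\cdot e\geq0\}$, where $e=a^\perp$ or $e=-a^\perp$.
\end{proof}

By injectivity, these directions do not occur anywhere else at the pressure $t$.

\begin{lemma}\label{lem:sign}
If $z\in U$ and $p(z)=t$, then $e\cdot\nu(z)\leq0$. If $b\in\partial\Omega$ and $p(b)\leq t$, then $e\cdot n(b)\leq0$.
\end{lemma}

\begin{proof}
Suppose that $\xi=\nu(z)$ satisfies $\xi\cdot e>0$, and take $z_j$ as in Lemma \ref{lem:half}. Then $h_j(z_j)\to(\xi,t)=h(z)$. Let $B$ be a disk centered at $z$ with $\overline B\subset U$. For large $j$ we have $z_j\notin B$, while $h_j(z_j)\in h_j(B)$ by Lemma \ref{lem:open}. This contradicts the injectivity of $h_j$.

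Suppose now that $\xi=n(b)$ satisfies $\xi\cdot e>0$, and take the corresponding points $z_j$. Lemma \ref{lem:inj}(3) gives $p_j(z_j)\leq p_j(b)$. Hence $p(b)=t$, and $p_j(b)-p_j(z_j)\to0$. On a small neighborhood $V$ of $b$ in $\Ob$, the fields $-\nabla p_j/|\nabla p_j|^2$ are continuous and uniformly bounded for large $j$, and they point into $\Omega$ along the boundary. So they have integral curves that start at $b$ and remain in $V$ for a time $\eta>0$ independent of $j$. Along such a curve, $\nu_j=\xi$ by Lemma \ref{lem:id}(1), and $p_j$ takes every value in $[p_j(b)-\eta,p_j(b)]$. Thus $h_j(z_j)\in h_j(V)$ for large $j$, which again contradicts injectivity.
\end{proof}

\subsection{Balance of momentum}
We now come to the main step. We do not know that $t$ is a regular value of $p$, so we average over the nearby isobars.

\begin{prop}\label{prop:balance}
We have $p>t$ in $U$.
\end{prop}

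\begin{proof}
By Lemma \ref{lem:level}, we can define a non-decreasing $C^1$ function by
$$G(s)=\int_c^s\sqrt{2(H(\sigma)-t)}\,d\sigma\quad\text{for }s\in[c,0],\qquad G(s)=0\quad\text{for }s\leq c.$$
On $U\cup\partial\Omega$ we have $G'(\psi)^2-q^2=2(p-t)$. Therefore
\begin{equation}\label{eq:small}
0\leq q\,(G'(\psi)-q)\leq p-t\qquad\text{wherever }p\geq t.
\end{equation}
Consider on $U\cup\partial\Omega$ the one-form
$$\beta=e^\perp\cdot\Big((p-t)\,dz+\nabla\psi\,d\psi-d\big(G(\psi)\nu\big)\Big).$$
By Lemma \ref{lem:id}(2), and since $\Ob$ is simply connected, $\beta$ is the differential of a $C^1$ function. Using $e^\perp\cdot\tau=e\cdot\nu$, we can write
$$\beta=\beta_0-G(\psi)(e\cdot\nu)\,d\theta,\qquad \beta_0=(p-t)\,e^\perp\cdot dz+\big(q-G'(\psi)\big)(e^\perp\cdot\nu)\,d\psi.$$
Along the boundary, this becomes
$$\beta=-\big(t-p+\kappa G(0)\big)(e\cdot n)\,d\ell.$$

Let $\chi_\delta$ be a smooth non-decreasing function that vanishes on $(-\infty,t+\delta]$, equals $1$ on $[t+2\delta,\infty)$, and satisfies $\chi_\delta'\leq2/\delta$. By Lemma \ref{lem:level}, $\chi_\delta(p)$ has compact support in $U\cup\partial\Omega$. The two-form
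$$m_\delta=\chi_\delta'(p)\,dp\wedge d\theta$$
is a non-negative measure by Lemma \ref{lem:id}(1), and its total mass is $\int_{\partial\Omega}\chi_\delta(p)\kappa\,d\ell\leq2\pi$. Since $\int_{\partial\Omega}\beta=0$, Stokes' theorem applied to $\chi_\delta(p)\beta$ gives
\begin{multline}\label{eq:balance}
\int_{\partial\Omega}\big(1-\chi_\delta(p)\big)\big(t-p+\kappa G(0)\big)(e\cdot n)\,d\ell+\int_U G(\psi)(e\cdot\nu)\,m_\delta\\
=\int_U\chi_\delta'(p)\,dp\wedge\beta_0.
\end{multline}
By \eqref{eq:small}, we have $|\beta_0|\leq4\delta$ on the support of $\chi_\delta'(p)$. The right-hand side of \eqref{eq:balance} is thus bounded in absolute value by $8\|\nabla p\|_{C^0}\,|\{t<p\leq t+2\delta\}|$, which tends to zero with $\delta$.

Along a sequence $\delta\to0$, the measures $m_\delta$ converge weakly to a non-negative measure $m$ supported in
$$Z=\{z\in\Ob\mid\psi(z)\geq c,\ p(z)=t\}.$$
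The function $\phi=G(\psi)(e\cdot\nu)$, extended by zero on $\{\psi\leq c\}$, is continuous on $\Ob$. Passing to the limit in \eqref{eq:balance}, we get
$$\int_{\partial\Omega\cap\{p\leq t\}}\big(t-p+\kappa G(0)\big)(e\cdot n)\,d\ell+\int_Z\phi\,dm=0.$$
Both integrands are non-positive, by Lemma \ref{lem:sign} and because $\kappa>0$. We conclude that
\begin{equation}\label{eq:null}
m(\{\phi<0\})=0.
\end{equation}

Assume that $p(z)=t$ for some $z\in U$. As $h$ is open, we can move $z$ inside $\{p=t\}$ so that $e\cdot\nu(z)\neq0$, and then $e\cdot\nu(z)<0$ by Lemma \ref{lem:sign}. Moreover, $G'(\psi(z))=q(z)>0$, so $G(\psi(z))>0$. Hence $\phi<0$ on a closed disk $B\subset U$ centered at $z$. Its image $h(B)$ contains a set $J\times(t-\eta,t+\eta)$, where $J$ is an arc of length $|J|>0$. For $2\delta<\eta$, the area formula yields
$$m_\delta(B)\geq|J|\int_\R\chi_\delta'=|J|.$$
Since $B$ is closed, $m(B)\geq|J|$, contradicting \eqref{eq:null}.

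Thus $p-t$ has constant sign on the connected set $U$. By Lemma \ref{lem:sign}, it is positive near the boundary points where $e\cdot n>0$.
\end{proof}

\begin{corollary}\label{cor:min}
The critical set of $\psi$ is $K=\{\psi=\min\psi\}$. We have $p=t$ on $K$, and $U=\Omega\setminus K$.
\end{corollary}

\begin{proof}
It suffices to show that $\{\psi\leq c\}$ has empty interior, since then $c=\min\psi$. Otherwise, this set contains a disk $B$ whose boundary meets $\partial U$ at some point $z$. By Proposition \ref{prop:balance}, we have $q(z)^2=2(t-p(z))\leq0$. So $\psi(z)=c$, $\nabla\psi(z)=0$ and $\Delta\psi(z)=F(c)>0$. The Hessian at $z$ is then positive on a non-empty open set of directions that is symmetric under $a\mapsto-a$. One of these directions points into $B$, so $\psi>c$ somewhere in $B$, a contradiction.
\end{proof}

\subsection{Non-degeneracy of the center}
It remains to exclude a degenerate minimum. As in \cite{CC}, degeneracy produces an interior nodal domain of a directional derivative. We rule it out with the hodograph map in place of stability.

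\begin{prop}\label{prop:nondeg}
Every critical point of $\psi$ is non-degenerate.
\end{prop}

\begin{proof}
First, $h$ is injective on $U$. Indeed, if two distinct points had the same image, Lemma \ref{lem:open} applied to disjoint disks around them would contradict the injectivity of $h_j$. Being open, $h|_U$ is a homeomorphism onto its image.

Suppose that $D^2\psi(z_0)a=0$ for some $z_0\in K$ and some unit vector $a$. The function $w=a\cdot\nabla\psi$ solves $\Delta w=F'(\psi)w$, and it vanishes at $z_0$ together with its gradient. By Lemma \ref{lem:HW}, there are four short segments issuing from $z_0$ on which the sign of $w$ alternates in cyclic order. By the Jordan curve theorem, the sets $\{w>0\}$ and $\{w<0\}$ cannot both be connected, so $w$ has at least three nodal domains in $\Omega$. On the other hand, $w|_{\partial\Omega}=q\,(a\cdot n)$ has exactly two zeros, and both are simple. Hence a thin collar of $\partial\Omega$ meets only two nodal domains. There is thus a nodal domain $D$ with $\overline D\subset\Omega$. Replacing $a$ by $-a$ if necessary, we assume that $w>0$ in $D$.

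Since $w=0$ on $K$, we have $D\subset U$. By Proposition \ref{prop:balance} and Corollary \ref{cor:min}, the maximum of $p$ on $\overline D$ is attained at a point $z_1\in U$. Choose a neighborhood $V\subset U$ of $z_1$ that $h$ maps onto a product $J\times I$ of a short open arc and an open interval. The set $V\cap\{w>0\}$ corresponds to $\{\xi\in J\mid a\cdot\xi>0\}\times I$. It is connected and meets $D$, so it is contained in $D$. But it contains points where $p>p(z_1)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi_j\in\cS_1$ converge to $\psi\in\cS$. By Proposition \ref{prop:nondeg}, the critical points of $\psi$ are non-degenerate, so each of them is a limit of critical points of $\psi_j$. Hence there is only one, and $\cS_1$ is closed. Applying Proposition \ref{prop:nondeg} to a constant sequence, we see that the critical point of any element of $\cS_1$ is non-degenerate. Having a single critical point in $\Ob$, which is interior and non-degenerate, is a $C^2$-open condition. Therefore $\cS_1$ is open.
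\end{proof}

\section{Applications to semilinear equations}\label{s:branches}

In this section we use the customary sign $v=-\psi$, and solutions are taken in $C^2(\Ob)$. The starting points of our deformations are the torsion function $v_0$, defined by $-\Delta v_0=1$ and $v_0|_{\partial\Omega}=0$, and the first Dirichlet eigenfunction $\varphi_1>0$, with eigenvalue $\lambda_1$ and $\max\varphi_1=1$. Both have a unique critical point \cite{ML,BL,CC}, so $-v_0$ and $-\varphi_1$ belong to $\cS_1$.

\subsection{Global branches}
Let $f\in C^1([0,\infty))$ be positive, and consider the problem
\begin{equation}\label{eq:branch}
-\Delta v=\lambda f(v),\quad v\geq0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega.
\end{equation}
Denote by $\cC$ the connected component of $(0,0)$ in the set of solutions $(\lambda,v)\in[0,\infty)\times C^2(\Ob)$. It is classical that $\cC$ is unbounded \cite{LS,Ra}.

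\begin{theorem}\label{thm:branch}
For every $(\lambda,v)\in\cC$ with $\lambda>0$, the function $v$ has a unique critical point, which is a non-degenerate maximum. Moreover, $\max v$ takes every positive value on $\cC$.
\end{theorem}

\begin{proof}
The only solution with $\lambda=0$ is $v=0$, and $-v\in\cS$ for $\lambda>0$ by Hopf's lemma. Let $\cC_1\subset\cC$ consist of $(0,0)$ and the pairs with $-v\in\cS_1$. By Theorem \ref{thm:main}, $\cC_1$ is closed in $\cC$, and $\cC_1\setminus\{(0,0)\}$ is open. As $(\lambda,v)\to(0,0)$, Schauder estimates give $v/\lambda\to f(0)v_0$ in $C^2(\Ob)$. Since $\cS_1$ is invariant under multiplication by positive constants, $(0,0)$ is also an interior point of $\cC_1$. Hence $\cC_1=\cC$.

If $\max v\leq M$ on $\cC$, the inequality $v\geq\lambda(\min_{[0,M]}f)v_0$ bounds $\lambda$. Elliptic estimates then show that $\cC$ is bounded, which is false. The last assertion follows by connectedness.
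\end{proof}

In some cases the branch is known to contain all the solutions of interest. Suzuki \cite{Su} proved that, on a smooth bounded simply connected domain, the mean field equation
\begin{equation}\label{eq:mf}
-\Delta v=\rho\,\frac{e^v}{\int_\Omega e^v}\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,
\end{equation}
has exactly one solution for each $\rho\in(0,8\pi)$, and that these solutions form a continuous curve tending to $0$ as $\rho\to0$. With $\lambda=\rho/\int_\Omega e^v$, this curve lies in the branch $\cC$ of $f(s)=e^s$. We obtain the following.

\begin{corollary}\label{cor:mf}
For every $\rho\in(0,8\pi)$, the solution of \eqref{eq:mf} has a unique critical point, and this point is non-degenerate.
\end{corollary}

\subsection{Superlinear problems}
The next statement requires no sign, monotonicity or convexity of the nonlinearity. For particular power nonlinearities it follows from the concavity results of \cite{Lin,GMS}.

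\begin{theorem}\label{thm:super}
Let $f\in C^1([0,\infty))$ satisfy $f(0)=0$ and $f'(0)<\lambda_1$. Assume that $f(s)/s^r$ has a finite positive limit as $s\to\infty$, for some $r>1$. Then the Dirichlet problem for $-\Delta v=f(v)$ has a positive solution with a unique critical point, which is non-degenerate.
\end{theorem}

\begin{proof}
Consider the Dirichlet problem for $-\Delta v=\mu v+f(v)$, and set $\mu_0=\lambda_1-f'(0)>0$. By the global bifurcation theorem for positive solutions \cite{Ra}, there is an unbounded connected set $\cC'\subset\R\times C^2(\Ob)$ of solutions that contains $(\mu_0,0)$, and whose other elements satisfy $v>0$ in $\Omega$. For these elements, $-v\in\cS$ by Hopf's lemma. As $(\mu,v)\to(\mu_0,0)$, the functions $v/\max v$ are bounded in $C^{2,\alpha}(\Ob)$, and therefore converge to $\varphi_1$ in $C^2(\Ob)$. Arguing as in the proof of Theorem \ref{thm:branch}, we find that $-v\in\cS_1$ for every non-trivial element of $\cC'$.

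Since $f(s)\geq-Cs$ for some constant $C$, testing the equation against $\varphi_1$ gives $\mu\leq\lambda_1+C$ on $\cC'$. By the a priori estimates of Gidas and Spruck \cite{GS}, the positive solutions with $0\leq\mu\leq\lambda_1+C$ are uniformly bounded, and hence bounded in $C^2(\Ob)$. As $\cC'$ is unbounded and connected, it contains a pair with $\mu=0$.
\end{proof}

\section{Area-preserving rearrangements of a single vortex}\label{s:Arnold}

For a continuous function $\varphi$ on $\Ob$, let $A_\varphi(s)=|\{\varphi<s\}|$ be its distribution function. Fix $\psi_0$ as in Theorem \ref{thm:Arnold}, and let $s_0=\min\psi_0$. By the Morse lemma, $A_{\psi_0}$ is smooth on $[s_0,0]$ and its derivative $T$ is positive there. The number $T(s)$ is the period of $\nabla^\perp\psi_0$ on the curve $\{\psi_0=s\}$. Put $T_1=\max T$. We extend $A_{\psi_0}|_{[s_0,0]}$ to a smooth function $a$ on $\R$, bounded together with its derivatives, such that $a<0$ on $(-\infty,s_0)$ and $a>|\Omega|$ on $(0,\infty)$.

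\subsection{A penalized problem}
Fix a non-negative $\omega\in C_c^\infty((0,1))$ with integral one. For $\varepsilon\in(0,1)$, define
\begin{equation}\label{eq:penalty}
A^\varepsilon_\varphi(s)=\int_0^1\omega(r)A_\varphi(s-\varepsilon r)\,dr,\qquad F_\varphi=\frac{a-A_\varphi^\varepsilon}{\varepsilon}.
\end{equation}
Equivalently, $A^\varepsilon_\varphi(s)=\int_\Omega R((s-\varphi)/\varepsilon)$, where $R(r)=\int_{-\infty}^r\omega$. So, for fixed $\varepsilon$, the map $\varphi\mapsto F_\varphi$ is continuous from $C^0(\Ob)$ to each $C^k(\R)$, and has bounded image. Note also that $F_\varphi\geq0$ on $[0,\infty)$.

\begin{prop}\label{prop:exist}
For each $\varepsilon\in(0,1)$, there is a smooth $\psi\in\cS_1$ with $\Delta\psi=F_\psi(\psi)$.
\end{prop}

\begin{proof}
For $\lambda\in[0,1]$, consider the Dirichlet problem for
\begin{equation}\label{eq:homotopy}
\Delta\psi=1-\lambda+\lambda F_\psi(\psi).
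\end{equation}
Inverting the Laplacian turns it into a fixed point problem for a continuous family of maps of $C^0(\Ob)$ with relatively compact image. By the Leray--Schauder continuation theorem \cite{LS}, there is a connected set of solutions $(\lambda,\psi)$ that meets both $\lambda=0$ and $\lambda=1$. The solutions are bounded in every $C^k(\Ob)$, so this set is connected for the $C^2$-topology as well.

Let us check that every solution belongs to $\cS$. The right-hand side of \eqref{eq:homotopy} is non-negative where $\psi\geq0$, so $\psi\leq0$ by the maximum principle. The zero function is not a solution, since $F_\varphi(0)=|\Omega|/\varepsilon$ when $\varphi\equiv0$. Finally, $\Delta\psi\geq C\psi$ for some $C>0$, because $F_\psi$ is Lipschitz and $F_\psi(0)\geq0$. The strong maximum principle and Hopf's lemma now give $\psi\in\cS$.

At $\lambda=0$ the solution is $-v_0\in\cS_1$. By Theorem \ref{thm:main}, the whole connected set consists of single vortex solutions.
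\end{proof}

\subsection{Uniform estimates}
To obtain bounds that are independent of $\varepsilon$, we need to know that streamlines cannot be long.

\begin{lemma}\label{lem:length}
Every level curve of a smooth $\psi\in\cS_1$ has length at most $L$.
\end{lemma}

\begin{proof}
For $s\in(\min\psi,0]$, let $\ell(s)$ be the length of $\{\psi=s\}$. By the first variation formula, $\ell'(s)=\int_{\{\psi=s\}}q^{-1}d\theta$. On this curve we have $q^{-1}=\gamma(p)$, where $\gamma(r)=(2(H(s)-r))^{-1/2}$. By Lemma \ref{lem:inj}(2), the function $\gamma(p)$ is smooth on $\{\psi\leq s\}$. We apply Stokes' theorem after removing a small disk around the non-degenerate minimum $O$, and let its radius tend to zero. This gives
$$\ell'(s)=2\pi\gamma(p_0)+\int_{\{\psi<s\}}\gamma'(p)\,dp\wedge d\theta>0.$$
Hence $\ell(s)\leq\ell(0)=L$.
\end{proof}

\begin{prop}\label{prop:estimates}
There is a constant $C$, depending only on $\Omega$ and $\psi_0$, such that the solutions given by Proposition \ref{prop:exist} satisfy $\min\psi>s_0$ and
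$$\|\nabla\psi\|_{C^0}\leq C,\qquad \sup_{[s_0,0]}|A_\psi-a|\leq C\sqrt\varepsilon.$$
\end{prop}

\begin{proof}
Write $F=F_\psi$, $A=A_\psi$, $A^\varepsilon=A^\varepsilon_\psi$ and $s_1=\min\psi$. For $s\leq s_1$ we have $F(s)=a(s)/\varepsilon$. As the minimum is non-degenerate, $F(s_1)>0$, so $s_1>s_0$. Since $A^\varepsilon$ is non-decreasing, we also have
\begin{equation}\label{eq:onesided}
F(s_0)=0,\qquad F(0)\geq0,\qquad \varepsilon F'\leq T_1\ \text{ on }[s_0,0].
\end{equation}
Let $B(s)=H(s)-H(s_0)$ and $M=\max_{[s_0,0]}B$. The function $B$ increases on $[s_0,s_1]$, and $H\geq p_0=H(s_1)$ on $[s_1,0]$ by Lemma \ref{lem:inj}. Hence $B\geq0$ on $[s_0,0]$, and
\begin{equation}\label{eq:speed}
q^2=2(H(\psi)-p)\leq2(H(\psi)-H(s_1))\leq2M.
\end{equation}
For $s\leq0$, consider the circulation $\Gamma(s)=\int_{\{\psi<s\}}F(\psi)=\int_{\{\psi=s\}}q\,d\ell$. By \eqref{eq:speed} and Lemma \ref{lem:length}, we have $0\leq\Gamma\leq L\sqrt{2M}$. Set
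$$N=L\sqrt{2M}+T_1|\Omega|,\qquad k(s)=\int_{s_0}^sFT.$$

We claim that $k\leq\frac32N$ on $[s_0,0]$. Since $T=\varepsilon F'+(A^\varepsilon)'$, we can write
$$k(s)=\frac\varepsilon2F(s)^2+\int_0^1\omega(r)\left(\int_{\{\psi+\varepsilon r<s\}}F(\psi+\varepsilon r)\right)dr.$$
By \eqref{eq:onesided}, $F(\psi+\varepsilon r)\leq F(\psi)+T_1$ on the domain of integration. The inner integral is thus at most $\Gamma(s-\varepsilon r)+T_1|\Omega|\leq N$, and
$$k(s)\leq\frac\varepsilon2F(s)^2+N.$$
If the maximum of $k$ is attained at some $s\in[s_0,0)$, then $F(s)=0$ and the claim follows. It remains to bound $F(0)$. By \eqref{eq:penalty},
$$\varepsilon F(0)=\int_0^1\omega(r)\,|\{\psi\geq-\varepsilon r\}|\,dr,$$
and $F(0)\leq F(\psi)+T_1$ on each of these sets. Therefore
$$\varepsilon F(0)^2\leq\int_0^1\omega(r)\big(\Gamma(0)-\Gamma(-\varepsilon r)\big)\,dr+T_1|\Omega|\leq N,$$
which proves the claim.

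Integrating by parts, we get
$$T(s)B(s)=k(s)+\int_{s_0}^sBT'\leq\frac32N+\int_{s_0}^sB\,|T'|.$$
By Gronwall's inequality, $M\leq C_1N$, where $C_1$ depends only on $T$. Since $N=L\sqrt{2M}+T_1|\Omega|$, this bounds $M$ independently of $\varepsilon$. The gradient estimate now follows from \eqref{eq:speed}.

Next, let $s\in[s_0,0]$ and $d=\varepsilon|F(s)|$. If $F(s)>0$, then \eqref{eq:onesided} shows that $s-d/T_1\geq s_0$ and
$$B(s)-B(s-d/T_1)\geq\frac{d^2}{2\varepsilon T_1}.$$
If $F(s)<0$, it shows that $s+d/T_1\leq0$ and that $B(s)-B(s+d/T_1)$ satisfies the same lower bound. As $0\leq B\leq M$, in both cases we obtain
$$|a(s)-A^\varepsilon(s)|=d\leq\sqrt{2\varepsilon T_1M}.$$
The estimate for $A$ follows, because $a$ is Lipschitz, $A\leq|\Omega|=a(0)$, and $A^\varepsilon(s)\leq A(s)\leq A^\varepsilon(s+\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Arnold}]
Let $\psi_\varepsilon$ be given by Proposition \ref{prop:exist}. The functions $A_{\psi_\varepsilon}\circ\psi_\varepsilon$ and $a\circ\psi_0$ are smooth, and each has a single critical point, which is a non-degenerate minimum. For both of them, the sublevel set of height $\sigma\in[0,|\Omega|]$ has area $\sigma$. By the isochore Morse lemma \cite{CV}, each of them equals $\pi|z|^2$ in some area-preserving chart near its minimum. Action-angle coordinates extend this chart to a diffeomorphism from $\Ob$ onto the closed disk of area $|\Omega|$. Hence there is an area-preserving diffeomorphism $g_\varepsilon$ of $\Ob$ with
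$$A_{\psi_\varepsilon}\circ\psi_\varepsilon=a\circ\psi_0\circ g_\varepsilon.$$
Proposition \ref{prop:estimates} gives the gradient bound, as well as
$$(\min T)\,|\psi_\varepsilon-\psi_0\circ g_\varepsilon|\leq|a(\psi_\varepsilon)-A_{\psi_\varepsilon}(\psi_\varepsilon)|\leq C\sqrt\varepsilon.\qedhere$$
\end{proof}

\begin{Remark}\label{rem:limit}
The proof bounds the vorticity $\Delta\psi_\varepsilon$ only by $C/\sqrt\varepsilon$. The functions $\psi_\varepsilon$ converge along a subsequence to a Lipschitz function with the same distribution function as $\psi_0$, but we do not know whether this limit is smooth. In particular, we do not obtain an exactly isochronal smooth flow on every convex domain.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, \emph{The asymptotic Hopf invariant and its applications}, Selecta Math. Soviet. 5 (1986), 327--345.

\bibitem{AK} V. I. Arnold, B. A. Khesin, \emph{Topological methods in hydrodynamics}, Springer, 1998.

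\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{CC} X. Cabr\'e, S. Chanillo, \emph{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. (N.S.) 4 (1998), 1--10.

\bibitem{CF} L. A. Caffarelli, A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985), 431--456.

\bibitem{CV} Y. Colin de Verdi\`ere, J. Vey, \emph{Le lemme de Morse isochore}, Topology 18 (1979), 283--293.

\bibitem{CDG} P. Constantin, T. D. Drivas, D. Ginsberg, \emph{Flexibility and rigidity in steady fluid motion}, Comm. Math. Phys. 385 (2021), 521--563.

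\bibitem{DGM} F. De Regibus, M. Grossi, D. Mukherjee, \emph{Uniqueness of the critical point for semi-stable solutions in $\R^2$}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{DE} T. D. Drivas, T. M. Elgindi, \emph{Singularity formation in the incompressible Euler equation in finite and infinite time}, EMS Surv. Math. Sci. 10 (2023), 1--100.

\bibitem{GMS} M. Gallo, S. Mosconi, M. Squassina, \emph{Power law convergence and concavity for the logarithmic Schr\"odinger equation}, preprint, 2024.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{GS} B. Gidas, J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{GG1} F. Gladiali, M. Grossi, \emph{Some results for the Gelfand's problem}, Comm. Partial Differential Equations 29 (2004), 1335--1364.

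\bibitem{GG2} F. Gladiali, M. Grossi, \emph{On the number of critical points of solutions of semilinear equations in $\R^2$}, Amer. J. Math. 144 (2022), 1221--1240.

\bibitem{Gr} M. Grossi, \emph{On the number of critical points of solutions of semilinear elliptic equations}, Electron. Res. Arch. 29 (2021), 4215--4228.

\bibitem{GLXX} C. Gui, Q. Li, C. Xie, H. Xu, \emph{Pressure estimates and classifications for steady $H^1_{\rm loc}$-solutions to two-dimensional incompressible Euler equations}, arXiv:2609.32647.

\bibitem{GXX} C. Gui, C. Xie, H. Xu, \emph{On a classification of steady solutions to two-dimensional Euler equations}, arXiv:2405.15327.

\bibitem{HN} F. Hamel, N. Nadirashvili, \emph{A Liouville theorem for the Euler equations in the plane}, Arch. Ration. Mech. Anal. 233 (2019), 599--642.

\bibitem{HNS} F. Hamel, N. Nadirashvili, Y. Sire, \emph{Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J. Math. 138 (2016), 499--527.

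\bibitem{HW} P. Hartman, A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.

\bibitem{LS} J. Leray, J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.

\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84 (1994), 13--19.

\bibitem{ML} L. G. Makar-Limanov, \emph{The solution of the Dirichlet problem for the equation $\Delta u=-1$ in a convex region}, Mat. Zametki 9 (1971), 89--92.

\bibitem{Na} N. Nadirashvili, \emph{On stationary solutions of two-dimensional Euler equation}, Arch. Ration. Mech. Anal. 209 (2013), 729--745.

\bibitem{Ra} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{Su} T. Suzuki, \emph{Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 367--397.

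\end{thebibliography}

\end{document}
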